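\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Zed}{\mathbb Z}
\newcommand{\eR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\tod}{\xrightarrow[n\to\infty]{\mathrm d}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ninv}{ninv}
\DeclareMathOperator{\Mallows}{Mallows}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the limit laws for cycles\\ in Mallows random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mallows distribution gives a permutation $\pi$ of $1,\dots,n$ a probability proportional to $q^{\inv(\pi)}$. He, M\"uller and Verstraaten determined the limiting behaviour of its cycle counts for fixed $q\neq1$. For $q<1$ the counts have jointly Gaussian fluctuations. For $q>1$ so do the even cycle counts, while the odd cycle counts converge, without rescaling, to two different laws along even and odd $n$.

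We give a short, elementary proof of these results. It works with exact decompositions of finite permutations and needs no couplings or Markov chain estimates. The two laws for the odd cycles are told apart by a parity argument, which shows that they are even mutually singular.
\end{abstract}

\section{Introduction and statement of main results}

Write $S_n$ for the group of permutations of $[n]:=\{1,\dots,n\}$. For $\pi\in S_n$, let $\inv(\pi)$ count the pairs $i<j$ with $\pi(i)>\pi(j)$, and let $C_i(\pi)$ count the cycles of length $i$. Given $q>0$, we write $\Pi_n\sim\Mallows(n,q)$ if
\[
\Pee(\Pi_n=\pi)=\frac{q^{\inv(\pi)}}{\sum_{\sigma\in S_n}q^{\inv(\sigma)}}\qquad(\pi\in S_n).
\]
The model is due to Mallows~\cite{Mallows}. At $q=1$ it is uniform, and the cycle counts are asymptotically independent and Poisson. Mukherjee~\cite{Mukherjee} found Poisson limits also for $q=1+O(1/n)$, and Gladkich and Peled~\cite{GP} studied the lengths of the cycles for $q<1$.

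For fixed $q\ne1$, the limit laws of the cycle counts are given by Theorems 1.1--1.3 of He, M\"uller and Verstraaten~\cite{HMV}; see also He~\cite{He}. Our aim is a simpler proof of these three theorems, which we state in slightly strengthened form. Below, $M_\ell$ is the top left $\ell\times\ell$ corner of an infinite matrix $M$. The first theorem covers $q<1$.

\begin{thm}\label{thm:normal}
Let $0<q<1$ and $\Pi_n\sim\Mallows(n,q)$. There are constants $m_1,m_2,\ldots>0$ and an infinite matrix $P$ such that, for every $\ell\ge1$, the matrix $P_\ell$ is positive definite and
\[
\frac1{\sqrt n}\big(C_1(\Pi_n)-m_1n,\dots,C_\ell(\Pi_n)-m_\ell n\big)\tod\cN_\ell(0,P_\ell).
\]
\end{thm}

When $q>1$, the even cycles behave in the same way.

\begin{thm}\label{thm:even}
Let $q>1$ and $\Pi_n\sim\Mallows(n,q)$. There are constants $\mu_2,\mu_4,\ldots>0$ and an infinite matrix $Q$ such that, for every $\ell\ge1$, the matrix $Q_\ell$ is positive definite and
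\[
\frac1{\sqrt n}\big(C_2(\Pi_n)-\mu_2n,\dots,C_{2\ell}(\Pi_n)-\mu_{2\ell}n\big)\tod\cN_\ell(0,Q_\ell).
\]
\end{thm}

Since $0\le C_i(\Pi_n)\le n$, it follows that the means are asymptotic to $m_in$ and $\mu_{2i}n$, respectively.

The limits for the odd cycles involve the random bijection of $\Zed$ constructed by Gnedin and Olshanski~\cite{GO}, whose law is written $\Mallows(\Zed,\cdot)$, and the reflections $r(i):=-i$ and $\rho(i):=1-i$. We abbreviate $C_{\rm odd}:=(C_1,C_3,C_5,\dots)$.

\begin{thm}\label{thm:odd}
Let $q>1$, $\Pi_n\sim\Mallows(n,q)$ and $\Sigma\sim\Mallows(\Zed,1/q)$. Then
\[
C_{\rm odd}(\Pi_{2n+1})\tod C_{\rm odd}(r\circ\Sigma)\qquad\text{and}\qquad
C_{\rm odd}(\Pi_{2n})\tod C_{\rm odd}(\rho\circ\Sigma),
\]
and the convergence holds in total variation. The two limit laws are distinct, and in fact mutually singular: almost surely, the total number of odd cycles is finite and odd for $r\circ\Sigma$, and finite and even for $\rho\circ\Sigma$.
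\end{thm}

In~\cite{HMV} the distinctness is derived from a long analysis of the probability of having many fixed points (Theorem 1.7 there). We do not need that result, but it too has a short proof, which we include. Write $f\ll g$ for $f/g\to0$.

\begin{thm}\label{thm:tails}
Let $q>1$ and $\Sigma\sim\Mallows(\Zed,1/q)$. As $k\to\infty$,
\begin{align*}
\Pee\big(C_1(r\circ\Sigma)\ge2k\big)&\ll\Pee\big(C_1(\rho\circ\Sigma)\ge2k\big),\\
\Pee\big(C_1(\rho\circ\Sigma)\ge2k+1\big)&\ll\Pee\big(C_1(r\circ\Sigma)\ge2k+1\big).
\end{align*}
\end{thm}

(These are the directions given by Proposition 9.1 of~\cite{HMV}. In the arXiv version, the display in Theorem 1.7 has $r$ and $\rho$ interchanged.) We do not revisit the results of~\cite{HMV} on the values of the constants.

\subsection*{Sketch of the ideas, and what is borrowed.}

The proofs in~\cite{HMV,He} follow the regenerative method of Basu and Bhatnagar~\cite{BB}, which Dubach~\cite{Dubach} has since applied to pattern counts. They compare $\Pi_n$ with infinite Mallows permutations, bound the moments of the regeneration times through return times of auxiliary Markov chains, and invoke a limit theorem for stopped random walks or regenerative processes.

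We keep the decomposition into blocks, but apply it directly to $\Pi_n$. Suitably normalised, the partition function \emph{decreases to a positive limit}, and this fact does most of the work. It shows in a few lines that the weights of the blocks form a probability distribution with exponential tails. It also shows that conditioning independent blocks on their total size does not disturb the classical central limit theorem. For $q>1$ we cut out a central \emph{core}, whose law can be written down exactly. The core carries all the odd cycles, and its size has the parity of $n$.

Several ingredients are known. The generating function identity for indecomposable permutations goes back to Lentin and Comtet. Its Mallows version and the law of a single block are in Pitman and Tang~\cite{PT}, where references for the former can be found. The core is the central block of He~\cite{He}, and the passage from even cycles to a product of two independent permutations is from~\cite{HMV}. Our use of Kolmogorov's inequality is the usual one from the proof of Anscombe's theorem~\cite{Anscombe,Renyi}. We have not found elsewhere the monotonicity argument of Lemma~\ref{lem:blocks}, the explicit law of the core, the parity argument, or the proof of Theorem~\ref{thm:tails}.

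\section{Notation and preliminaries}

Throughout, $p:=\min(q,1/q)\in(0,1)$ is fixed. A permutation of an interval of $n$ integers is identified with an element of $S_n$ by translation, and $S_0$ consists of the empty permutation. For $\pi\in S_n$ we put $|\pi|:=n$ and define the \emph{weight}
\[
w(\pi):=(1-p)^np^{\inv(\pi)}.
\]
The standard generating function for inversions (\cite{Stanley}, Corollary 1.3.13) gives
\begin{equation}\label{eq:u}
u_n:=\sum_{\pi\in S_n}w(\pi)=\prod_{i=1}^n(1-p^i).
\end{equation}
Thus $\Mallows(n,p)$ is the law $w/u_n$, and $u_n$ decreases from $u_0=1$ to a limit $u_\infty>0$.

The \emph{direct sum} $\alpha\oplus\beta$ acts as $\alpha$ on the first $|\alpha|$ points and as $\beta$ on the next $|\beta|$ points. No inversion involves both parts, so
\[
w(\alpha\oplus\beta)=w(\alpha)w(\beta).
\]
Let $r_n(i):=n+1-i$. Composing with $r_n$ on either side replaces $\inv$ by $\binom n2-\inv$. Hence, if $\sigma\sim\Mallows(n,p)$, then
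\begin{equation}\label{eq:rev}
r_n\circ\sigma\sim\Mallows(n,1/p)\qquad\text{and}\qquad r_n\circ\sigma\circ r_n\sim\Mallows(n,p).
\end{equation}

To recognise the limits in Theorem~\ref{thm:odd} we need two properties of $\Sigma\sim\Mallows(\Zed,p)$, which together determine its law. For a finite interval $I$, let $\Sigma_I$ be the permutation of $I$ whose values are in the same relative order as $(\Sigma(i))_{i\in I}$.

\begin{lem}[\cite{GO}, comments after Theorem 6.1, and Proposition 7.6]\label{lem:GO}
For every finite interval $I$ we have $\Sigma_I\sim\Mallows(|I|,p)$. If the finite intervals $J_1\subseteq J_2\subseteq\cdots$ exhaust $\Zed$ then, almost surely, each $i\in\Zed$ satisfies $\Sigma_{J_n}(i)=\Sigma(i)$ for all large $n$.
\end{lem}

\section{The proof of Theorem~\ref{thm:normal}}

We prove the following statement. Its case $d=1$ is Theorem~\ref{thm:normal}, and its case $d=2$ will give Theorem~\ref{thm:even}.

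\begin{prop}\label{prop:clt}
Fix $d\ge1$, and let $\Gamma_n$ be the product of $d$ independent $\Mallows(n,p)$ permutations. The conclusion of Theorem~\ref{thm:normal} holds for $\Gamma_n$, with $m_i$ and $P$ depending on $p$ and $d$.
\end{prop}

For a tuple $x=(\sigma_1,\dots,\sigma_d)\in S_n^d$ put
\[
|x|:=n,\qquad w(x):=w(\sigma_1)\cdots w(\sigma_d),\qquad C_i(x):=C_i(\sigma_1\circ\dots\circ\sigma_d).
\]
Under coordinatewise direct sums, $|\cdot|$ and $C_i$ are additive and $w$ is multiplicative. The total weight of $S_n^d$ is $v_n:=u_n^d$, which decreases to $v_\infty>0$.

Call $x$ a \emph{block} if $n\ge1$ and there is no $0<j<n$ such that all of $\sigma_1,\dots,\sigma_d$ preserve $[j]$. Cutting at every such $j$ shows that each tuple is a direct sum of blocks in exactly one way.

\begin{lem}\label{lem:blocks}
The weights of the blocks sum to $1$, and $\sum_{b\text{ a block}}|b|^2w(b)<\infty$.
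\end{lem}

\begin{proof}
Let $F(z):=\sum_{b\text{ a block}}w(b)z^{|b|}$ and $V(z):=\sum_{n\ge0}v_nz^n$. Splitting off the first block gives $V=1+FV$ as formal power series. Equivalently,
\[
F(z)=1-\frac{1-z}{D(z)},\qquad\text{where}\qquad D(z):=(1-z)V(z)=1-\sum_{n\ge1}(v_{n-1}-v_n)z^n.
\]
By~\eqref{eq:u} we have $0\le v_{n-1}-v_n\le dp^n$, and these differences sum to $1-v_\infty$. So $D$ is analytic for $|z|<1/p$, and $|D(z)|\ge v_\infty$ for $|z|\le1$. Therefore $D$ has no zero in some disc $|z|<1+\varepsilon$. It follows that $F$ has radius of convergence greater than $1$, and that $F(1)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Let $B_1,B_2,\dots$ be independent blocks with law $w$, and set
\[
\lambda:=\Ee|B_1|,\qquad m_i:=\frac{\Ee C_i(B_1)}{\lambda},\qquad
P_{ij}:=\frac{\Cov\big(C_i(B_1)-m_i|B_1|,\ C_j(B_1)-m_j|B_1|\big)}{\lambda}.
\]
These are finite by Lemma~\ref{lem:blocks}, as $0\le C_i(B_1)\le|B_1|$. Fix $\ell$, write $C:=(C_1,\dots,C_\ell)$ and $m:=(m_1,\dots,m_\ell)$, and consider the random walks
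\[
T_k:=\sum_{j=1}^k|B_j|,\qquad W_k:=\sum_{j=1}^k\big(C(B_j)-|B_j|\,m\big).
\]
The steps of $W$ have mean zero and covariance matrix $\lambda P_\ell$.

Let $A_n$ be the event that $T_N=n$ for some (necessarily unique) $N$. If $x\in S_n^d$ has blocks $b_1,\dots,b_j$, then $\Pee(B_1=b_1,\dots,B_j=b_j)=w(x)$. Hence $\Pee(A_n)=v_n$ and, given $A_n$, the tuple $B_1\oplus\dots\oplus B_N$ consists of $d$ independent $\Mallows(n,p)$ permutations. In particular, $W_N$ conditioned on $A_n$ has the law of $C(\Gamma_n)-nm$.

We compare $N$ with the deterministic index $k:=\lfloor(n-n^{2/3})/\lambda\rfloor$. By Chebyshev's inequality, the event
\[
G:=\{\tfrac12n^{2/3}\le n-T_k\le2n^{2/3}\}
\]
has probability $1-o(1)$. Blocks have size at least one, so $k\le N\le k+2n^{2/3}$ on $A_n\cap G$. Kolmogorov's maximal inequality, applied to each coordinate, gives
\[
\Pee\Big(\max_{0\le j\le2n^{2/3}}\|W_{k+j}-W_k\|>n^{2/5}\Big)=O(n^{2/3-4/5})=o(1).
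\]
Moreover, on $G$ we have $\Pee(A_n\,|\,B_1,\dots,B_k)=v_{n-T_k}$, which tends to $v_\infty$ uniformly. So for every bounded Lipschitz function $f:\eR^\ell\to\eR$,
\begin{align*}
v_n\,\Ee f\Big(\frac{C(\Gamma_n)-nm}{\sqrt n}\Big)
&=\Ee\big[f(W_N/\sqrt n)\,1_{A_n}\big]\\
&=\Ee\big[f(W_k/\sqrt n)\,1_{A_n\cap G}\big]+o(1)
=v_\infty\,\Ee f(W_k/\sqrt n)+o(1).
\end{align*}
Since $k/n\to1/\lambda$, the classical central limit theorem shows that $W_k/\sqrt n$ tends in distribution to $\cN_\ell(0,P_\ell)$. Dividing by $v_n\to v_\infty>0$ gives the required convergence.

Finally, let $\gamma_j\in S_j$ be a $j$-cycle. Then $e_j:=(\gamma_j,\mathrm{id},\dots,\mathrm{id})$ is a block of positive weight, so $m_j>0$. If $a^{\mathsf T}P_\ell\,a=0$, then $a\cdot C(b)=|b|\,(a\cdot m)$ for every block $b$. Taking $b=e_{\ell+1}$ gives $a\cdot m=0$, and then $b=e_j$ gives $a_j=0$ for each $j\le\ell$. So $P_\ell$ is positive definite.
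\end{proof}

\section{The proof of Theorem~\ref{thm:even}}

From now on $q>1$, so that $p=1/q$. In this section and the next we fix a parity, and let $n$ and $k$ range over the nonnegative integers of that parity. Put $R:=r$ in the odd case and $R:=\rho$ in the even case. Partition $\Zed$ into
\[
L_k:=\{i\le-k/2\},\qquad I_k:=\{-k/2<i\le k/2\},\qquad U_k:=\{i>k/2\}.
\]
Then $|I_k|=k$, and $R$ reverses $I_k$ and exchanges $L_k$ with $U_k$. Let $\sigma_n$ be a $\Mallows(n,p)$ permutation of $I_n$. By~\eqref{eq:rev} we may take $\Pi_n=R\circ\sigma_n$.

A permutation $\sigma$ of $I_n$ or of $\Zed$ \emph{splits at $k$} if its domain contains $I_k$ and it moves no point from one of $L_k,I_k,U_k$ to another. Its \emph{core} is its restriction to $I_k$ for the least such $k$, if there is one. A permutation of $I_n$ splits at $n$, so it always has a core. Let $\cK$ be the countable set of permutations of the intervals $I_k$ that are their own cores.

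A permutation that splits at $k$ splits at a smaller value exactly when its restriction to $I_k$ does. So for $\kappa\in\cK$ with $|\kappa|=k$,
\begin{equation}\label{eq:core}
\sigma\text{ has core }\kappa\quad\Longleftrightarrow\quad\sigma\text{ splits at $k$ and agrees with $\kappa$ on }I_k.
\end{equation}

\begin{lem}\label{lem:core}
Let $K_n$ be the core of $\sigma_n$.
\begin{enumerate}
\item Given $K_n=\kappa$, we have $\sigma_n=\alpha\oplus\kappa\oplus\beta$, where $\alpha,\beta$ are independent $\Mallows(h,p)$ permutations and $h:=(n-|\kappa|)/2$.
\item The formula $\nu(\kappa):=u_\infty w(\kappa)$ defines a probability distribution on $\cK$, and the law of $K_n$ tends to $\nu$ in total variation.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:core}, the permutations of $I_n$ with core $\kappa$ are exactly the sums $\alpha\oplus\kappa\oplus\beta$ with $\alpha,\beta\in S_h$. As $w$ is multiplicative, this proves (i) and shows that
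\[
\Pee(K_n=\kappa)=w(\kappa)\,u_h^2/u_n\qquad(|\kappa|\le n).
\]
The factor $u_h^2/u_n$ lies between $u_\infty^2$ and $1/u_\infty$, and tends to $u_\infty$ for fixed $\kappa$. The lower bound gives $\sum_{\kappa\in\cK}w(\kappa)\le u_\infty^{-2}$. By the upper bound, dominated convergence then gives $\sum_\kappa|\Pee(K_n=\kappa)-\nu(\kappa)|\to0$, which proves (ii).
\end{proof}

Suppose that $\sigma$, a permutation of $I_n$ or of $\Zed$, has core $\kappa$ with $|\kappa|=k$. On $I_k$ the map $R\circ\sigma$ equals $R\circ\kappa$, and all its other orbits alternate between $L_k$ and $U_k$. Hence
\begin{equation}\label{eq:odd}
C_{\rm odd}(R\circ\sigma)=C_{\rm odd}(R\circ\kappa).
\end{equation}
If $\sigma=\alpha\oplus\kappa\oplus\beta$ with $\alpha,\beta\in S_h$, label the points on each side of $I_k$ by $1,\dots,h$ in increasing order. In these labels, $R\circ\sigma$ maps the left side to the right side by $r_h\circ\alpha$, and the right side to the left side by $r_h\circ\beta$. Its $2i$-cycles outside $I_k$ correspond to the $i$-cycles of the composition of these two maps. Hence
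\begin{equation}\label{eq:even}
C_{2i}(R\circ\sigma)=C_{2i}(R\circ\kappa)+C_i\big((r_h\circ\beta\circ r_h)\circ\alpha\big).
\end{equation}

Now fix $\kappa\in\cK$ and condition on $K_n=\kappa$. The first term on the right of~\eqref{eq:even} is then constant. By Lemma~\ref{lem:core}(i) and~\eqref{eq:rev}, the second counts the $i$-cycles in a product of two independent $\Mallows(h,p)$ permutations, where $h=n/2+O(1)$. Let $m_i$ and $P$ be given by Proposition~\ref{prop:clt} with $d=2$. That proposition shows that the convergence in Theorem~\ref{thm:even} holds conditionally, with
\[
\mu_{2i}:=m_i/2,\qquad Q:=P/2.
\]
The limit depends neither on $\kappa$ nor on the chosen parity. Since $K_n$ is tight by Lemma~\ref{lem:core}(ii), averaging over $\kappa$ proves the theorem.\qed

\section{The proof of Theorem~\ref{thm:odd}}

By Lemma~\ref{lem:GO} we may take $\sigma_n=\Sigma_{I_n}$, and then $\sigma_n\to\Sigma$ pointwise, almost surely. If $K_n=\kappa$ for infinitely many $n$, the right-hand side of~\eqref{eq:core} passes to this limit, so $\Sigma$ has core $\kappa$. Fatou's lemma therefore gives
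\[
\Pee(\Sigma\text{ has core }\kappa)\ge\limsup_{n\to\infty}\Pee(K_n=\kappa)=\nu(\kappa)\qquad(\kappa\in\cK).
\]
The events on the left are disjoint and the numbers on the right sum to $1$, so equality holds throughout. Thus $\Sigma$ almost surely has a core $K$, and its law is $\nu$. By~\eqref{eq:odd} and Lemma~\ref{lem:core}(ii),
\[
C_{\rm odd}(\Pi_n)=C_{\rm odd}(R\circ K_n)\ \longrightarrow\ C_{\rm odd}(R\circ K)=C_{\rm odd}(R\circ\Sigma)
\]
in total variation.

The cycle lengths of $R\circ K$ add up to $|K|$. So the number of its odd cycles, which are all the odd cycles of $R\circ\Sigma$, is finite and has the parity of $|K|$. By construction, $|K|$ is odd when $R=r$ and even when $R=\rho$.\qed

\section{The proof of Theorem~\ref{thm:tails}}

Put $a_k:=w(r_k)=(1-p)^kp^{\binom k2}$. We show that, for all $1\le k\le n$,
\begin{align}
\Pee(C_1(\Pi_n)\ge k)&\ge u_\infty^2\,a_k&&\text{if $n-k$ is even,}\label{eq:lower}\\
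\Pee(C_1(\Pi_n)\ge k)&\le u_\infty^{-3}(k+1)p^k\,a_k&&\text{if $n-k$ is odd.}\label{eq:upper}
\end{align}
By Theorem~\ref{thm:odd} these bounds pass to the limit along each parity of $n$. Since $(k+1)p^k\to0$, the theorem follows.

If $n-k=2h$, then $r_n\circ(\alpha\oplus r_k\oplus\beta)$ fixes the middle $k$ points for all $\alpha,\beta\in S_h$. By~\eqref{eq:rev}, these permutations have total probability $a_ku_h^2/u_n$. This gives~\eqref{eq:lower}.

Now let $s:=n-k$ be odd. Writing $\ninv(\pi):=\binom{|\pi|}2-\inv(\pi)$ for the number of non-inversions, we have $\Pee(\Pi_n=\pi)=(1-p)^np^{\ninv(\pi)}/u_n$. Consider a permutation $\pi\in S_n$ with $k$ marked fixed points. It is encoded bijectively by the permutation $\tau\in S_s$ of the unmarked points, together with the numbers $0\le g_1\le\dots\le g_k\le s$ of unmarked points below each marked one.

The $j$-th marked point forms a non-inversion with the unmarked point $i\in[s]$ exactly when $i$ and $\tau(i)$ are both at most $g_j$ or both greater than $g_j$. There are at least $2g_j-s$ points of the first kind and at least $s-2g_j$ of the second. Hence
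\[
\ninv(\pi)\ge\ninv(\tau)+\binom k2+\sum_{j=1}^k|s-2g_j|.
\]
Summing over $\tau$ and $g_1,\dots,g_k$, we get
\[
\Pee(C_1(\Pi_n)\ge k)\le\Ee\binom{C_1(\Pi_n)}k\le\frac{u_s}{u_n}\,a_k\,[z^k]\prod_{g=0}^s\frac1{1-zp^{|s-2g|}},
\]
where $[z^k]$ extracts the coefficient of $z^k$. As $s$ is odd, the exponents $|s-2g|$ are $1,1,3,3,\dots,s,s$. So the coefficient equals
\[
p^k\,[z^k]\,\frac{H(z)}{(1-z)^2},\qquad\text{where}\qquad H(z):=\prod_{j=1}^{(s-1)/2}(1-zp^{2j})^{-2}.
\]
Since $H$ has nonnegative coefficients, this is at most $p^k(k+1)H(1)\le p^k(k+1)u_\infty^{-2}$. Together with $u_s/u_n\le1/u_\infty$, this gives~\eqref{eq:upper}.\qed

\section{Suggestions for further work}

The proof of Lemma~\ref{lem:blocks} shows that the mean block size is $F'(1)=u_\infty^{-d}$, which grows very rapidly as $q\to1$. Our argument therefore does not reach the transition between Gaussian and Poisson behaviour, about which He, M\"uller and Verstraaten~\cite{HMV} ask. The encoding used for~\eqref{eq:upper} does not involve blocks and is valid for every $n$ and $q$. It may be a starting point for studying fixed points in that regime.

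\begin{thebibliography}{99}

\bibitem{Anscombe} F.~J. Anscombe. Large-sample theory of sequential estimation. \emph{Proc. Cambridge Philos. Soc.}, 48:600--607, 1952.

\bibitem{BB} R.~Basu and N.~Bhatnagar. Limit theorems for longest monotone subsequences in random Mallows permutations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:1934--1951, 2017.

\bibitem{Dubach} V.~Dubach. Classical patterns in Mallows permutations. arXiv:2410.17228, 2024.

\bibitem{GP} A.~Gladkich and R.~Peled. On the cycle structure of Mallows permutations. \emph{Ann. Probab.}, 46:1114--1169, 2018.

\bibitem{GO} A.~Gnedin and G.~Olshanski. The two-sided infinite extension of the Mallows model for random permutations. \emph{Adv. in Appl. Math.}, 48:615--639, 2012.

\bibitem{He} J.~He. A central limit theorem for cycles of Mallows permutations. arXiv:2112.09789, 2021.

\bibitem{HMV} J.~He, T.~M\"uller and T.~W. Verstraaten. Cycles in Mallows random permutations. \emph{Random Structures Algorithms}, 63, 2023. Numbering refers to arXiv:2201.11610.

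\bibitem{Mallows} C.~L. Mallows. Non-null ranking models. I. \emph{Biometrika}, 44:114--130, 1957.

\bibitem{Mukherjee} S.~Mukherjee. Fixed points and cycle structure of random permutations. \emph{Electron. J. Probab.}, 21, 2016.

\bibitem{PT} J.~Pitman and W.~Tang. Regenerative random permutations of integers. \emph{Ann. Probab.}, 47:1378--1416, 2019.

\bibitem{Renyi} A.~R\'enyi. On the asymptotic distribution of the sum of a random number of independent random variables. \emph{Acta Math. Acad. Sci. Hungar.}, 8:193--199, 1957.

\bibitem{Stanley} R.~P. Stanley. \emph{Enumerative Combinatorics, Volume 1}. Cambridge University Press, second edition, 2012.

\end{thebibliography}

\end{document}
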